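\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Angular momentum of a chiral superfluid in a finite container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resolve the intrinsic angular momentum paradox for the reduced $p$-wave BCS Hamiltonian of spinless fermions in a large two- or three-dimensional container. This Hamiltonian is interacting, conserves the particle number and is invariant under time reversal. We prove that in its exact ground states the modulus of the angular momentum per particle converges to $\hbar/2$. The result holds for every coupling strength and every Lipschitz shape of the container. More precisely, the momentum density converges to a surface current whose magnitude is fixed by the bulk density. The proof combines a decay estimate for the gapless Bogoliubov--de Gennes projection, an exact Berry phase formula for the current along a flat wall, and an unsharp measurement of the order parameter.
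\end{abstract}

\section{Introduction}
\subsection{Background}

In a chiral $p$-wave superfluid, such as the A phase of helium-3, every Cooper pair has one unit of orbital angular momentum about a common axis $l$. The total angular momentum of a sample of $N$ particles has been debated since Anderson and Morel introduced this state \cite{AM}. Counting pairs gives $N\hbar/2$. On the other hand, pairing changes the Fermi sea only within an energy $\Delta$ of the Fermi level $E_F$. This suggests an additional factor $\Delta/E_F$ or $(\Delta/E_F)^2$ \cite{AM,Cross}, which is extremely small in helium. The conflict is known as the \emph{intrinsic angular momentum paradox}; see \cite{Leggett,Mizushima} for its history.

Most later calculations support the value $N\hbar/2$ for specular walls \cite{Ishikawa,MT,MM,Kita,SR,Sauls,TNO,Ojanen,NHY}. They start from an assumed paired wave function or from a mean-field Hamiltonian, and they evaluate the angular momentum in an axially symmetric container. The mean-field calculations are numerical or rely on semiclassical or spectral flow arguments. The usual justification of BCS theory, namely that it gives the correct energy density, does not help here. The angular momentum is produced by a boundary layer and is not a thermodynamic quantity \cite{Tada}. To our knowledge, its value has not been derived from a many-body BCS Hamiltonian, and it has not been established rigorously even in mean-field theory.

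In this work we give such a derivation for the reduced BCS Hamiltonian in the $p$-wave channel, the type of model for which the question was first posed. We assume neither a form of the ground state, nor a symmetry of the container, nor that $\Delta/E_F$ is small. In three dimensions the proof must handle both the surface states and the point nodes of the bulk spectrum.

\subsection{Main results}

Let $d\in\{2,3\}$ and $\hbar=2m=1$. We regard $\R^2$ as a subspace of $\R^3$ when taking vector products. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and put
\[
\Omega_L=L\Omega,\qquad V=|\Omega_L|,\qquad t(x)=\dist(x,\R^d\setminus\Omega_L).
\]
We fix a chemical potential $\mu>0$, a coupling constant $g>0$, a length $r_0>0$, and the following functions.
\begin{itemize}
\item The form factor $f$ is radial and strictly positive on $\R^d$. Its inverse Fourier transform is smooth and supported in $\{|x|\le r_0\}$.
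\item The wall potential $U$ and the pair profile $w$ are real Lipschitz functions on $[0,\infty)$, with $U=0$ and $w=1$ on $[r_0,\infty)$. Moreover $w(0)=0$ and $w>0$ on $(0,\infty)$.
\end{itemize}
With $p=-i\nabla$, define on $L^2(\Omega_L)$
\[
h=p^2-\mu+U(t),\qquad K_j=w(t)\,p_jf(p)\,w(t),\quad j=1,\dots,d,
\]
where $h$ has Dirichlet boundary conditions. The kernel of $K_j$ is antisymmetric. On the fermionic Fock space $\mathcal F_L$ over $L^2(\Omega_L)$ we consider
\begin{equation}\label{eq:H}
\mathsf H=\dG(h)-\frac gV\sum_{j=1}^d\mathsf B_j^*\mathsf B_j,\qquad
\mathsf B_j^*=\frac12\iint K_j(x,y)a^*(x)a^*(y)\,dx\,dy .
\end{equation}
The operators $\mathsf B_j$ are bounded, so $\mathsf H$ has compact resolvent. Let $\mathsf E$ be its lowest eigenvalue. The Hamiltonian commutes with complex conjugation and with the particle number $\mathsf N$. In particular, its ground states can be chosen with a definite number of particles.

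The BCS energy density for an order parameter $c=c'+ic''\in\C^d$ is
\begin{equation}\label{eq:bulk}
\mathcal E(c)=\frac{|c|^2}g+\frac12\int\big(\xi-E\big)\frac{dp}{(2\pi)^d},\qquad
\xi=p^2-\mu,\quad E=\sqrt{\xi^2+|c\cdot p|^2f^2}.
\end{equation}
By Lemma \ref{lem:min}, there is $\delta>0$ such that its minimizers are the chiral states
\[
\mathcal S=\{\delta(m_1+im_2):\ m_1,m_2\in\R^d\text{ orthonormal}\}.
\]
They all have the same density $n=(2\pi)^{-d}\int v^2dp>0$, where $v^2=\frac12(1-\xi/E)$. The chiral axis is $l(c)=\delta^{-2}c'\times c''$. Its many-body counterpart is the vector of bounded self-adjoint operators
\[
\mathsf l=\frac{\mathsf b^*\times\mathsf b}{2i\delta^2},\qquad \mathsf b_j=-\frac gV\mathsf B_j .
\]

We view $\mathcal F_L$ as a subspace of the Fock space over $L^2(\R^d)$. There the angular momentum $\mathsf M=\dG(x\times p)$ and its modulus $|\mathsf M|=(\sum_a\mathsf M_a^2)^{1/2}$ are self-adjoint and commute with $\mathsf N$. We call a family of unit vectors $\Psi_L\in\mathcal F_L$ \emph{low-lying} if
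\begin{equation}\label{eq:low}
\langle\Psi_L,\mathsf H\Psi_L\rangle\le\mathsf E+O(L^{1/2}).
\end{equation}
Every family of ground states is low-lying. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Psi_L$ be low-lying. Then, with respect to the joint spectral distribution of $\mathsf N$ and $|\mathsf M|$ in $\Psi_L$,
\[
\frac{\mathsf N}{V}\longrightarrow n\qquad\text{and}\qquad\frac{|\mathsf M|}{\mathsf N}\longrightarrow\frac12
\]
in probability as $L\to\infty$. Moreover,
$\langle\Psi_L,\mathsf M\Psi_L\rangle=\frac12nV\langle\Psi_L,\mathsf l\,\Psi_L\rangle+o(V)$.
\end{theorem}

We deduce this from a description of the whole momentum density. For a smooth vector field $\varphi:\R^d\to\R^d$ with bounded gradient, put
\begin{gather*}
A_\varphi=\tfrac12\big(\varphi(x/L)\cdot p+p\cdot\varphi(x/L)\big),\qquad \mathsf J(\varphi)=\dG(A_\varphi),\\
\mathsf Z(\varphi)=L^{1-d}\,\mathsf J(\varphi)-\frac n4\,\mathsf l\cdot\int_\Omega\curl\varphi\,dy .
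\end{gather*}

\begin{theorem}\label{thm:current}
Let $\Psi_L$ be low-lying. Then $\langle\Psi_L,\mathsf Z(\varphi)\Psi_L\rangle\to0$ for every $\varphi$. Moreover, there are vectors $\widetilde\Psi_L$ with $\|\widetilde\Psi_L-\Psi_L\|\to0$ such that, for every $\varphi$,
\[
\|\mathsf Z(\varphi)\widetilde\Psi_L\|+\|(\mathsf N/V-n)\widetilde\Psi_L\|+\|(|\mathsf l|^2-1)\widetilde\Psi_L\|\longrightarrow0 .
\]
\end{theorem}

Thus the momentum density is asymptotically the surface current $\frac n4\curl(\one_{\Omega_L}\mathsf l)$. For a round container, Theorem \ref{thm:main} determines the quantum numbers of the ground state to leading order.

\begin{corollary}
Let $\Omega\subset\R^3$ be a ball centred at the origin. For each $L$, choose any ground state with particle number $N$ and total angular momentum quantum number $J$. Then $J/N\to1/2$. In particular, the ground state is at least $(1+o(1))N$-fold degenerate.
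\end{corollary}
\begin{proof}
The Hamiltonian commutes with rotations, so such ground states exist and belong to multiplets of dimension $2J+1$. Theorem \ref{thm:main} gives $N\to\infty$ and $\sqrt{J(J+1)}/N\to1/2$.
\end{proof}

\begin{remark}
Time reversal changes the signs of $\mathsf M$ and $\mathsf l$, so their expectations vanish in real ground states. This is why Theorem \ref{thm:main} is stated for the modulus. We do not determine which directions of $l$ a three-dimensional container selects.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We first replace $\mathsf b$ by a constant $c$ close to $\mathcal S$, which gives a Bogoliubov--de Gennes (BdG) operator. In Section \ref{sec:est} we show that its negative spectral projection approaches the bulk projection at an integrable rate away from the wall. There is no spectral gap to produce this decay. Instead, at depth $t$ we remove the energy window $|\lambda|\le t^{-5/6}$, which carries little local spectral weight, and compare resolvents on the remaining energies.

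By dominated convergence, the current is then determined by half-space problems, which we solve in Section \ref{sec:half}. The difference between the occupations of opposite tangential momenta is a Berry phase. An anticommutation identity excludes any integer correction to it, and integration gives the surface current $\frac n4\nu\times l$, where $\nu$ is the inner normal. In Section \ref{sec:quad} we show that the current is concentrated at this value in all low-energy states of the quadratic Hamiltonian.

In Section \ref{sec:proof} we return to \eqref{eq:H}. We measure $\mathsf b$ with a Gaussian uncertainty. The measurement costs an energy $O(L^{1/2})$, barely changes the current, and leaves a low-energy state of the quadratic Hamiltonian that belongs to its outcome.

\subsection{Relation to previous works and perspectives}

The value $N\hbar/2$ is a long-standing prediction. McClure and Takagi \cite{MT} obtained it for axially symmetric paired wave functions. The expression $\frac14\curl(nl)$ was derived for slowly varying densities by Ishikawa \cite{Ishikawa} and by Mermin and Muzikar \cite{MM}. Stone and Roy \cite{SR} and Sauls \cite{Sauls} computed the current at a sharp wall in the quasiclassical regime, and Nie, Huang and Yao \cite{NHY} extended that analysis to three-dimensional cylinders. The closest result at finite $\Delta/E_F$ is due to Tada, Nie and Oshikawa \cite{TNO}; see also \cite{Volovik,Ojanen}. For the BdG Hamiltonian on a disc, they express $\mathsf M_3-\mathsf N/2$ as a spectral asymmetry, and they find numerically and by a spectral flow argument that it vanishes. That method needs the conservation law provided by axial symmetry. Theorems \ref{thm:main} and \ref{thm:current} apply to general shapes and to exact ground states of an interacting Hamiltonian.

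Several ideas in the proof have earlier sources. The replacement of $\mathsf b$ by a constant is Bogolyubov's approximating Hamiltonian method \cite{Bog}. Hainzl and Panza \cite{HP} combined it with a localization of the pair field to obtain the energy of a periodic $s$-wave model up to $O(1)$. Proposition \ref{prop:measure} is a variant of that localization, adapted to a container and to unbounded observables. Lemma \ref{lem:local} compares finite-volume and whole-space resolvents inside the Helffer--Sj\"ostrand formula. Qiu and Zhang \cite{QZ} used such a comparison for the area-normalized angular momentum of states in a bulk gap. The relation between boundary charge and Berry phase goes back to \cite{VKS}, and a bulk Berry connection formula for the angular momentum was proposed in \cite{SK}. The identity \eqref{eq:anti} is a form of the chiral symmetry of $p$-wave edge modes discussed in \cite{NHY}.

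The result has the following limits. The interaction in \eqref{eq:H} has infinite range in the centre of mass of a pair, so it admits no textures, and the profile $w$ is prescribed. We do not treat short-range interactions. The container is the dilation of a fixed shape, so its walls are specular. For microscopically rough walls \cite{Sauls} and for higher pairing channels \cite{TNO,HTK}, the angular momentum is expected to differ from the sum over pairs.

\section{Preliminary}
\subsection{Notations and conventions}

Constants $C$ are independent of $L$. They may depend on the data of the model, on $\varphi$ and on the constant in \eqref{eq:low}. We write $\langle z\rangle=(1+|z|^2)^{1/2}$, $\|\cdot\|_1$ for the trace norm, and $\check a(x-y)$ for the kernel of a Fourier multiplier $a(p)$. Functions and operators on $\Omega_L$ are extended by zero unless stated otherwise.

For a unit cube $Q$ let $t_Q=\dist(Q,\R^d\setminus\Omega_L)$. Sums over $Q$ run over the cubes of a fixed tiling that meet $\Omega_L$. Since $\Omega$ is Lipschitz,
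\begin{equation}\label{eq:cubes}
\#\{Q:t_Q\le T\}\le C(1+T)L^{d-1},\qquad\text{hence}\qquad\sum_Q(1+t_Q)^{-5/4}\le CL^{d-1}.
\end{equation}
For an operator $T$ we use the local norm
\[
\|T\|_Q^2=\|\one_QT\|_{\HS}^2+\|\one_Q\nabla T\|_{\HS}^2 .
\]
It satisfies $\|TT'\|_Q\le\|T\|_Q\|T'\|$. If $T$ acts on $L^2(\R^d;\C^2)$, then $T^{(1)}$ denotes its first row. The Pauli matrices are $\sigma_i$, and $P_0=\mathrm{diag}(0,1)$. The particle--hole conjugation $\mathcal C$ is $\sigma_1$ composed with complex conjugation.

\subsection{Almost-analytic extension}

Put $\kappa(z)=|\mathrm{Im}\,z|/\langle z\rangle$. For $G\in C_c^\infty(\R)$ and $N\ge1$, the almost-analytic extension $\tilde G$ of order $N$ in \cite[Section 2.2]{Davies} satisfies, for every self-adjoint $H$,
\begin{equation}\label{eq:HS}
\begin{gathered}
G(H)=\frac1\pi\int_{\C}\bar\partial\tilde G(z)(H-z)^{-1}d^2z,\\
\int_{\C}|\bar\partial\tilde G|\,\kappa^{-N}d^2z\le C_N\sum_{r\le N+1}\int\langle\lambda\rangle^r|G^{(r)}(\lambda)|\,d\lambda .
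\end{gathered}
\end{equation}

\subsection{The bulk problem}

\begin{lemma}\label{lem:min}
There is $\delta>0$ such that the set of minimizers of $\mathcal E$ is $\mathcal S$.
\end{lemma}
\begin{proof}
Let $\Sigma=c'c'^{\,t}+c''c''^{\,t}$. Then $|c|^2=\tr\Sigma$ and $|c\cdot p|^2=p\cdot\Sigma p$. Thus $\mathcal E$ is a strictly convex, rotation invariant function of the nonnegative matrix $\Sigma$. The range of $\Sigma$ lies in a plane. Averaging over rotations of this plane strictly lowers $\mathcal E$, unless $\Sigma$ is $s$ times the projection onto the plane. The latter means that $c'\perp c''$ and $|c'|^2=|c''|^2=s$. As a function of $s$, the energy is strictly convex and tends to infinity. Its derivative at $s=0$ is $-\infty$, because $1/|\xi|$ is not integrable near the Fermi surface. So it has a unique minimizer $s=\delta^2>0$.
\end{proof}

The bulk BdG operator $H_\infty$ and its negative spectral projection $P_\infty$ have the symbols
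\[
H_\infty(p)=\begin{pmatrix}\xi&c\cdot p\,f\\ \bar c\cdot p\,f&-\xi\end{pmatrix},\qquad
\Pi(p)=\frac12\Big(1-\frac{H_\infty(p)}{E(p)}\Big).
\]
We have $\Pi_{11}=v^2$. The symbol of $S_\infty=P_\infty-P_0$ and its derivatives decay rapidly at infinity.

Fix a compact neighbourhood $\mathcal O$ of $\mathcal S$ on which $c'$ and $c''$ are linearly independent. Then
\begin{equation}\label{eq:nodes}
|\{p:E(p)\le\varepsilon\}|\le C\varepsilon^3\qquad(c\in\mathcal O,\ 0<\varepsilon\le2).
\end{equation}
Indeed, for small $\varepsilon$ this set is empty if $d=2$. If $d=3$, it lies within distance $C\varepsilon$ of the two points of the Fermi sphere orthogonal to $c'$ and $c''$. Since $|\nabla\Pi|\le C/E$ for bounded $p$, \eqref{eq:nodes} shows that $\Pi-P_0$ and $p(\Pi-P_0)$ belong to $H^1(\R^d)$. By Plancherel's theorem,
\begin{equation}\label{eq:moment}
\int\big(|\check S_\infty(x)|^2+|x|^2|\nabla\check S_\infty(x)|^2\big)dx\le C\qquad(c\in\mathcal O).
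\end{equation}

\subsection{Quadratic Hamiltonians}\label{sec:prelimquad}

We recall standard facts on Bogoliubov transformations \cite{BLS}. A state has the generalized density matrix
\[
\varrho=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad
\gamma(x,y)=\langle a^*(y)a(x)\rangle,\quad\alpha(x,y)=\langle a(y)a(x)\rangle,
\]
and $0\le\varrho\le1$. For trace class $T$ with $\mathcal CT^*\mathcal C=-T$, let $\mathsf Q(T)=\frac12(a^*,a)T(a,a^*)^t$. Then
\[
\|\mathsf Q(T)\|\le\|T\|_1,\qquad[\mathsf Q(T),\mathsf Q(T')]=\mathsf Q([T,T']).
\]
For self-adjoint $T$, the unitary $e^{-i\mathsf Q(T)}$ changes $\varrho$ into $e^{-iT}\varrho e^{iT}$. A one-body operator $A$ is represented by $\mathbf A=\mathrm{diag}(A,-\bar A)$, and $[\dG(A),\mathsf Q(T)]=\mathsf Q([\mathbf A,T])$ whenever $\mathbf AT$ and $\mathbf AT^*$ are trace class. For $A=A_\varphi$ we have $\mathbf A=\mathrm{diag}(A_\varphi,A_\varphi)$.

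The approximating Hamiltonian is
\begin{equation}\label{eq:Hc}
\mathsf H_c=\dG(h)+c\cdot\mathsf B^*+\bar c\cdot\mathsf B+\frac Vg|c|^2
=\mathsf H+\frac Vg\sum_j(\mathsf b_j-c_j)^*(\mathsf b_j-c_j).
\end{equation}
Its BdG operator is
\[
H_L=h\sigma_3+D_c,\qquad D_c=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix},\qquad\Delta=c\cdot K .
\]
It has compact resolvent and $\mathcal CH_L\mathcal C=-H_L$. Its kernel has even dimension, because this is true for $c=0$ and nonzero eigenvalues come in opposite pairs. Choose an orthonormal eigenbasis $\{\psi_i,\mathcal C\psi_i\}$ with eigenvalues $\pm\lambda_i$, $\lambda_i\ge0$. Let $P_L$ be the projection onto the span of the $\mathcal C\psi_i$, and let $S_L=P_L-P_0$. Then $S_L^{(1)}=P_L^{(1)}$. Since $\mathcal CS_L\mathcal C=-S_L$, estimates on the first row of $S_L$ also hold for the second.

Lemma \ref{lem:energy} below shows that $S_L$ is Hilbert--Schmidt. By the Shale--Stinespring theorem \cite{SS}, the quasiparticle operators $\beta_i$ associated with $\psi_i$ then have a vacuum in $\mathcal F_L$. Its generalized density matrix is $P_L$, and
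\[
\mathsf H_c=\mathsf E_c+\mathsf G_c,\qquad\mathsf G_c=\sum_i\lambda_i\beta_i^*\beta_i,\qquad
\mathsf E_c=\frac Vg|c|^2+\Tr h\gamma+\mathrm{Re}\Tr\Delta^*\alpha .
\]
Regard the kernel of $P_L^{(1)}$ as a function $x\mapsto s_L(x)\in L^2(\R^d;\C^2)$. Since $P_L$ is a projection, the particle density and the momentum density of the vacuum are
\begin{equation}\label{eq:j}
\|s_L(x)\|^2\qquad\text{and}\qquad j_L(x)=\mathrm{Im}\langle s_L(x),\nabla s_L(x)\rangle .
\end{equation}
We define $s_\infty$ and $j_\infty$ in the same way. Since $v^2$ is even, $j_\infty=0$ for every $c$.

\section{Estimate of the spectral projection}\label{sec:est}

\subsection{Local energy bound}

\begin{lemma}\label{lem:energy}
Let $H=H_L$ or $H=H_\infty$. Uniformly for bounded $c$, unit cubes $Q$ and $\Lambda\ge1$,
\[
\|\one(H\le1)^{(1)}\|_Q\le C,\qquad\|\one(H\le-\Lambda)^{(1)}\|_Q\le C\Lambda^{-1/2}.
\]
\end{lemma}
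\begin{proof}
For $H_\infty$ this follows from the rapid decay of $v^2$. For $H_L$, let $x_0$ be the centre of $Q$ and $\chi=e^{-|x-x_0|}$. An eigenvector $(u,u')$ with eigenvalue $\lambda$ satisfies $hu+\Delta u'=\lambda u$. Testing with $\chi^2u$ and using $|\nabla\chi|=\chi$ gives
\begin{equation}\label{eq:cacc}
\|\nabla(\chi u)\|^2-\lambda\|\chi u\|^2\le C_0\|\chi u\|^2+\|\chi u\|\,\|\chi\Delta u'\|,
\end{equation}
where $C_0=1+\mu+\|U\|_\infty$. For a finite orthonormal family of eigenvectors, Bessel's inequality gives $\sum\|\chi\Delta u'\|^2\le\|\chi\Delta\|_{\HS}^2\le C$. For any $M>0$ it also gives
\[
\sum\|\chi u\|^2\le\|\one(|p|\le M)\chi\|_{\HS}^2+M^{-2}\sum\|\nabla(\chi u)\|^2 .
\]
If all eigenvalues are at most $1$, then \eqref{eq:cacc} yields $\sum\|\nabla(\chi u)\|^2\le(C_0+2)\sum\|\chi u\|^2+C$. The choice $M^2=2(C_0+2)$ proves the first bound. If $\lambda\le-\Lambda\le-2C_0$, then \eqref{eq:cacc} yields
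\[
\|\nabla(\chi u)\|^2+\tfrac\Lambda4\|\chi u\|^2\le\Lambda^{-1}\|\chi\Delta u'\|^2 .
\]
Summation proves the second bound for $\Lambda\ge2C_0$. For smaller $\Lambda$ it follows from the first.
\end{proof}

\subsection{Comparison with the bulk}

\begin{lemma}\label{lem:local}
For $c\in\mathcal O$, $t_Q\ge12r_0+1$ and $G\in C_c^\infty(\R)$,
\[
\|G(H_L)-G(H_\infty)\|_Q\le Ct_Q^{-18}\sum_{r\le21}\int\langle\lambda\rangle^r|G^{(r)}(\lambda)|\,d\lambda .
\]
\end{lemma}
\begin{proof}
Write $t=t_Q$, and let $R_L$, $R_\infty$ be the resolvents at $z$. The symbol of $R_\infty$ is bounded by $C\kappa^{-1}\langle p\rangle^{-2}$. Differentiating, we get
\[
|\partial_p^\beta(p^{\beta'} R_\infty(p))|\le C\kappa^{-19}\langle p\rangle^{-18}\qquad(|\beta|=18,\ |\beta'|\le2).
\]
Let $\one_{\rm far}$ be the indicator of $\{\dist(\cdot,Q)\ge t/4\}$. By Plancherel's theorem,
\begin{equation}\label{eq:far}
\|\one_Q\partial^{\beta'} R_\infty\one_{\rm far}\|_{\HS}\le Ct^{-18}\kappa^{-19}\qquad(|\beta'|\le2).
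\end{equation}

Choose a smooth $\chi$, with uniformly bounded derivatives, that equals $1$ within distance $t/3$ of $Q$ and vanishes beyond distance $t/2$. Then $\chi H_L=\chi H_\infty$ on the domain of $H_L$. Hence $\chi R_L=R_\infty\chi+R_\infty[H_\infty,\chi]R_L$, and near $Q$
\[
R_L-R_\infty=-R_\infty(1-\chi)+R_\infty[H_\infty,\chi]R_L .
\]
The commutator is a sum of terms $\partial^\beta\one_{\rm far}B$, with $|\beta|\le1$ and $B$ uniformly bounded. Since $\|R_L\|\le\kappa^{-1}$, \eqref{eq:far} gives $\|R_L-R_\infty\|_Q\le Ct^{-18}\kappa^{-20}$. Now apply \eqref{eq:HS} with $N=20$.
\end{proof}

\begin{proposition}\label{prop:decay}
Uniformly for $c\in\mathcal O$, unit cubes $Q$ and $0<\varepsilon\le1$,
\begin{align}
\|\one(|H_L|\le\varepsilon)\|_Q&\le C\big(\varepsilon^{3/2}+(1+t_Q)^{-5/4}\big),\label{eq:window}\\
\|S_L-S_\infty\|_Q&\le C(1+t_Q)^{-5/4}.\label{eq:decay}
\end{align}
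\end{proposition}
\begin{proof}
By particle--hole symmetry it suffices to estimate first rows. For bounded $t=t_Q$ both claims follow from Lemma \ref{lem:energy}. So let $t$ be large.

\step1 For \eqref{eq:window} we may assume $\varepsilon\ge t^{-5/6}$. Let $G(\lambda)=G_1(\lambda/\varepsilon)$, where $G_1$ is a fixed smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By \eqref{eq:nodes} and Lemma \ref{lem:local},
\[
\|\one(|H_L|\le\varepsilon)\|_Q\le\|G(H_L)\|_Q\le C\varepsilon^{3/2}+Ct^{-18}\varepsilon^{-20}\le C\varepsilon^{3/2}+Ct^{-4/3}.
\]

\step2 Put $\varepsilon=t^{-5/6}$ and $\Lambda=t^3$. Choose $0\le G\le1$ equal to $1$ on $[-\Lambda,-\varepsilon]$ and supported in $[-2\Lambda,-\varepsilon/2]$, varying on the scales $\Lambda$ and $\varepsilon$ at the two ends. Lemma \ref{lem:local} gives
\[
\|G(H_L)-G(H_\infty)\|_Q\le Ct^{-18}(\Lambda+\varepsilon^{-20})\le Ct^{-4/3}.
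\]
Moreover, $P_L-G(H_L)=\one(|H_L|\le\varepsilon)B_1+\one(H_L\le-\Lambda)B_2$ with contractions $B_1,B_2$. By Step 1 and Lemma \ref{lem:energy}, its first row has local norm at most $Ct^{-5/4}$. The same holds for $P_\infty-G(H_\infty)$. This proves \eqref{eq:decay}.
\end{proof}

\section{Representation of the surface current using the Berry phase}\label{sec:half}

Fix $c=\delta(m_1+im_2)\in\mathcal S$ and a unit vector $\nu$. Let $H_\nu$ be the BdG operator on the half-space $\{x\cdot\nu>0\}$, defined as before with $t=x\cdot\nu$. Let $P_\nu$ be its negative spectral projection.

Multiplying $c$ by a phase conjugates $H_\nu$ by a constant diagonal unitary. This changes neither the densities \eqref{eq:j} nor $l(c)$, and it rotates $m_1,m_2$ in their plane. We may therefore assume $m_1\perp\nu$. We use the coordinates $k=p\cdot m_1$ and $q=p\cdot\nu$, and, if $d=3$, the remaining tangential momentum $k_\perp$. The function $m_2\cdot p$ does not depend on $k$.

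\subsection{The half-line operators}

We fix $k_\perp$ and omit it from the notation. The fibre of $H_\nu$ on $L^2((0,\infty);\C^2)$ is
\[
H(k)=h(k)\sigma_3+\delta k\,F_1(k)\sigma_1-\delta F_2(k)\sigma_2,\qquad F_1=wfw,\quad F_2=w\,(m_2\cdot p)f\,w .
\]
Here $q=-i\partial_\tau$ and $\tau=x\cdot\nu$. The operators $h,F_1,F_2$ are even in $k$. Therefore
\begin{equation}\label{eq:anti}
\sigma_1H(k)+H(k)\sigma_1=2\delta k\,F_1(k),\qquad H(-k)=-\sigma_1H(k)\sigma_1 .
\end{equation}
Let $P(k)=\one(H(k)<0)$. For a symbol $a(q)$, let $\mathcal T(a)$ be the compression of $a(-i\partial_\tau)$ to the half-line.

\begin{lemma}\label{lem:fibre}
For $k\ne0$ the operator $H(k)$ is invertible, and $T(k)=P(k)-\mathcal T(\Pi)$ is continuously differentiable in $k$ with values in the trace class. In particular, $H_\nu$ has trivial kernel.
\end{lemma}
\begin{proof}
Since $f>0$ and $w>0$, the operator $F_1$ is positive and injective. The first identity in \eqref{eq:anti} shows that $H(k)$ has trivial kernel. The same holds for the analogous operator on $(-\infty,0)$, built from $U(|\tau|)$ and $w(|\tau|)$. Let $H^D$ be the direct sum of the two. Let $H^\infty$ be the bulk fibre on the line, which is invertible for $k\neq0$. Write
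\[
H^D=H_0^D+W^D,\qquad H^\infty=H_0+W,
\]
where $H_0=(1-\partial_\tau^2)\sigma_3$, and $H_0^D$ is the same operator with a Dirichlet condition at $0$. The operators $W^D$ and $W$ are bounded and smooth in $k$. The kernel of their difference is supported in $J\times J$ for a bounded interval $J$.

Denote the four resolvents at $i\eta$ by $R^D,R,R_0^D,R_0$. The operator $X=R_0^D-R_0$ is independent of $k$, has rank at most two, and has norm at most $2\langle\eta\rangle^{-1}$. The resolvent identity gives
\[
R^D-R=(1-R^DW^D)X(1-WR)-R^D(W^D-W)R .
\]
For $\eta\ne0$ this operator is compact. Hence $0$ is not in the essential spectrum of $H^D$, so $H^D$ is invertible and the identity holds for all real $\eta$.

We have $\|\one_JR_0\|_{\HS}\le C\langle\eta\rangle^{-3/4}$, and the same bound follows for $\one_JR$ and $R^D\one_J$. Thus $R^D-R-X$ and its $k$-derivative have trace norm $O(\langle\eta\rangle^{-3/2})$, locally uniformly in $k\neq0$. Now use
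\[
\one(H<0)=\frac12-\frac1{2\pi}\,\mathrm{p.v.}\!\int(H-i\eta)^{-1}d\eta .
\]
The term $X$ contributes nothing, because $H_0$ and $H_0^D$ have the same negative spectral projection $P_0$. Compressing to $(0,\infty)$ proves the claim.
\end{proof}

\subsection{Convergence near the wall}

By Rademacher's theorem, $\partial\Omega$ has a tangent plane at almost every point.

\begin{lemma}\label{lem:wall}
Let $y\in\partial\Omega$ be such a point, with inner normal $\nu$. Let $H_L$ have order parameter $c_L\to c\in\mathcal S$, and let $\varepsilon_L\to0$. After translating $Ly$ to the origin, we have for every unit cube $Q$
\[
\|\one_Q(P_L-P_\nu)^{(1)}\|_{\HS}\to0,\qquad\|\one_Q\one(|H_L|\le\varepsilon_L)\|_{\HS}\to0 .
\]
The projection $P_\nu$ satisfies \eqref{eq:decay}, and $j_L$ converges in distributions to its momentum density $j_\nu$.
\end{lemma}
\begin{proof}
After the translation, every compact subset of $\{x\cdot\nu>0\}$ eventually lies in $\Omega_L$, and every compact subset of $\{x\cdot\nu<0\}$ eventually lies outside. Also $t(x)\to(x\cdot\nu)_+$ locally uniformly.

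For nonreal $z$ and fixed $\psi$, the functions $(H_L-z)^{-1}\one_{\Omega_L}\psi$ are bounded in $H^1(\R^d)$. Any weak limit vanishes outside the half-space and solves the resolvent equation for $H_\nu$. Extend $H_L$ and $H_\nu$ by the identity outside their spatial domains. Then the resolvents converge weakly for all nonreal $z$, and hence strongly. Bounded continuous functions of these operators also converge strongly \cite[Theorem VIII.20]{RS}. Since $0$ is not an eigenvalue of $H_\nu$, it follows that $P_L\to P_\nu$ and $\one(|H_L|\le\varepsilon_L)\to0$ strongly.

The bounds of Lemma \ref{lem:energy} and \eqref{eq:decay} pass to $P_\nu$ by weak lower semicontinuity. To obtain Hilbert--Schmidt convergence, expand in the Neumann eigenfunctions of $Q$. The contribution of finitely many modes converges by strong convergence. The contribution of the remaining modes is uniformly small by the gradient bound of Lemma \ref{lem:energy}.

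Thus $s_L\to s_\nu$ strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. By \eqref{eq:j}, $j_L\to j_\nu$ in distributions.
\end{proof}

\subsection{Computation of the current}

\begin{proposition}\label{prop:surface}
For $\nu$ as in Lemma \ref{lem:wall}, $j_\nu$ depends only on $\tau=x\cdot\nu$, and
\[
\int_0^\infty j_\nu(\tau)\,d\tau=\frac n4\,\nu\times l(c).
\]
\end{proposition}
\begin{proof}
\step1 The first claim is tangential translation invariance. Let $\rho$ be the reflection that reverses $m_1$ and fixes its orthogonal complement. Both $\rho$ and complex conjugation replace $c$ by $-\bar c$, so their composition commutes with $H_\nu$. Hence $j_\nu=-\rho j_\nu$, and $j_\nu$ is parallel to $m_1$.

\step2 Let $\mathbf k=(k,k_\perp)$, and let $s_{\mathbf k}(\tau)$, $s^\infty_{\mathbf k}(\tau)$ be the first rows of the fibres of $P_\nu$, $P_\infty$. The function $\|s^\infty_{\mathbf k}(\tau)\|^2$ is even in $k$. By Plancherel's theorem,
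\[
m_1\cdot j_\nu(\tau)=\int k\,\big(\|s_{\mathbf k}(\tau)\|^2-\|s^\infty_{\mathbf k}(\tau)\|^2\big)\frac{d\mathbf k}{(2\pi)^{d-1}} .
\]
By \eqref{eq:decay} and the Cauchy--Schwarz inequality, the integral of the absolute value of the integrand over $\mathbf k$ and $\tau\in[N,N+1]$ is at most $C(1+N)^{-5/4}$. So Fubini's theorem applies.

Let $\gamma(k)=P(k)_{11}$. The second identity in \eqref{eq:anti} gives $\gamma(-k)=1-P(k)_{22}$. Since $\tr\Pi=1$, we get $\gamma(k)-\gamma(-k)=T(k)_{11}+T(k)_{22}$. Therefore
\begin{equation}\label{eq:JI}
\int_0^\infty m_1\cdot j_\nu\,d\tau=\int_{k>0}k\,I(k)\frac{d\mathbf k}{(2\pi)^{d-1}},\qquad I(k)=\Tr\big(\gamma(k)-\gamma(-k)\big)=\Tr T(k),
\end{equation}
and the integral converges absolutely.

\step3 We compute $I'(k)$ for $k>0$. Suppose $a(q)$ and $b(q)$ are matrix symbols that are constant up to Schwartz functions. Then $\mathcal T(ab)-\mathcal T(a)\mathcal T(b)$ is a product of two Hankel operators. It is trace class, with trace
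\[
\int_0^\infty u\,\tr\big(\check a(u)\check b(-u)\big)\,du .
\]
Put $\zeta=[\partial_k\Pi,\Pi]$. Since $P$ and $\Pi$ are projections, $\partial_kP=[[\partial_kP,P],P]$ and $\partial_k\Pi=[\zeta,\Pi]$. By Lemma \ref{lem:fibre}, $P-\mathcal T(\Pi)$ and $[\partial_kP,P]-\mathcal T(\zeta)$ are trace class. The commutator of a trace class operator with a bounded one has trace zero. Hence
\begin{align*}
I'(k)&=\Tr\big([\mathcal T(\zeta),\mathcal T(\Pi)]-\mathcal T([\zeta,\Pi])\big)
=\int_{\R}u\,\tr\big(\check\Pi(u)\check\zeta(-u)\big)\,du\\
&=\frac i{2\pi}\int\tr\big(\Pi[\partial_q\Pi,\partial_k\Pi]\big)\,dq .
\end{align*}

Let $\vartheta=\arg(k+i\,m_2\cdot p)$, which is smooth for $k>0$. The range of $\Pi$ is spanned by the unit vector $e=(-ve^{i\vartheta},\sqrt{1-v^2})$, and $\langle e,\partial e\rangle=iv^2\partial\vartheta$. Thus
\[
\tr\big(\Pi[\partial_q\Pi,\partial_k\Pi]\big)=i\partial_q(v^2\partial_k\vartheta)-i\partial_k(v^2\partial_q\vartheta).
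\]
It follows that
\begin{equation}\label{eq:zak}
I(k)=\frac1{2\pi}\int v^2\,\partial_q\vartheta\,dq
\end{equation}
up to an additive constant on $(0,\infty)$. For almost every $k_\perp$, both sides are integrable against $k\,dk$. So the constant is zero.

\step4 We have $\partial_q\vartheta=(m_2\cdot\nu)\,k/(k^2+(m_2\cdot p)^2)$. The function $v^2$ is even in $k$ and invariant under rotations of the plane spanned by $m_1,m_2$. Hence \eqref{eq:JI} and \eqref{eq:zak} give
\[
\int_0^\infty m_1\cdot j_\nu\,d\tau=(m_2\cdot\nu)\int_{k>0}\frac{v^2k^2}{k^2+(m_2\cdot p)^2}\frac{dp}{(2\pi)^d}=\frac n4\,(m_2\cdot\nu).
\]
Finally, $\nu\times(m_1\times m_2)=(m_2\cdot\nu)m_1$, because $m_1\perp\nu$.
\end{proof}

\section{The quadratic Hamiltonian in the container}\label{sec:quad}

\subsection{Integration over the boundary layer}

\begin{lemma}\label{lem:layer}
Let $u_L$ be supported in $\Omega_L$, with $\int_Q|u_L|\le C(1+t_Q)^{-5/4}$ for all unit cubes $Q$. Suppose that for almost every $y\in\partial\Omega$ we have $u_L(Ly+x)\to u_y(x\cdot\nu(y))$ in distributions, where $u_y\in L^1(\R)$. Then, for every Lipschitz function $\phi$,
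\[
L^{1-d}\int\phi(x/L)u_L(x)\,dx\longrightarrow\int_{\partial\Omega}\phi(y)\Big(\int u_y(\tau)\,d\tau\Big)dS(y).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cubes}, $\|u_L\|_{L^1}\le CL^{d-1}$. Convolving $u_L$ with a fixed mollifier therefore changes the left side by $O(1/L)$, and it does not change the right side. After this convolution the convergence is pointwise, and $|u_L(x)|\le C(1+\dist(x,\partial\Omega_L))^{-5/4}$.

We use a partition of unity. If $\phi$ is supported inside $\Omega$, the left side is $O(L^{-1/4})$. If $\phi$ is supported in a small patch where $\partial\Omega$ is a Lipschitz graph $y=y(y')$ over $\R^{d-1}$, write $x=Ly(y')+\tau e_d$. Then $dx=L^{d-1}dy'd\tau$ and $\dist(x,\partial\Omega_L)\ge|\tau|/C$. Dominated convergence gives the limit $\int\!\!\int\phi(y)u_y(\tau\nu_d)\,d\tau\,dy'$. This is the claimed expression, since $dS=dy'/\nu_d$.
\end{proof}

\begin{proposition}\label{prop:vacuum}
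Let $c_L\to c\in\mathcal S$, and let $\mathbf A$ represent $A_\varphi$. Then $V^{-1}\int\|s_L\|^2\to n$, and
\begin{gather}
L^{1-d}\int\varphi(x/L)\cdot j_L(x)\,dx\longrightarrow\frac n4\,l(c)\cdot\int_\Omega\curl\varphi\,dy,\label{eq:mean}\\
z_L:=\#\{i:\lambda_i\le L^{-2/5}\}=o(L^{d-1}),\label{eq:count}\\
\|(1-P_L)\mathbf AP_L\|_{\HS}^2\le CL^{d-1}.\label{eq:pair}
\end{gather}
\end{proposition}
\begin{proof}
\step1 The convergence of the density follows from \eqref{eq:decay} and \eqref{eq:cubes}. Since $j_\infty=0$, \eqref{eq:j}, \eqref{eq:decay} and Lemma \ref{lem:energy} give $\int_Q|j_L|\le C(1+t_Q)^{-5/4}$. By Lemmas \ref{lem:wall} and \ref{lem:layer} and Proposition \ref{prop:surface}, the left side of \eqref{eq:mean} tends to $\frac n4\int_{\partial\Omega}\varphi\cdot(\nu\times l)\,dS$. The divergence theorem turns this into the right side.

\step2 We have $z_L\le\Tr\one(|H_L|\le L^{-2/5})$. Write this trace as the integral of its density. By \eqref{eq:window} and \eqref{eq:cubes}, the region $t>T$ contributes at most $CL^{d-6/5}+CT^{-3/2}L^{d-1}$. For fixed $T$, the region $t\le T$ contributes $o(L^{d-1})$ by Lemmas \ref{lem:wall} and \ref{lem:layer}. Letting $T\to\infty$ proves \eqref{eq:count}.

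\step3 Since $\mathbf A$ commutes with $P_0$ and is symmetric on $H_0^1$,
\[
(1-P_L)\mathbf AP_L=(1-P_L)\big(\mathbf AS_L-(\mathbf AS_L)^*\big).
\]
By \eqref{eq:decay} and \eqref{eq:cubes}, replacing $\mathbf AS_L$ by $\one_{\Omega_L}\mathbf AS_\infty\one_{\Omega_L}$ causes an error of squared Hilbert--Schmidt norm $O(L^{d-1})$. The kernel of $\mathbf AS_\infty-(\mathbf AS_\infty)^*$ is
\[
-i\big(\varphi(\tfrac xL)-\varphi(\tfrac yL)\big)\cdot\nabla\check S_\infty(x-y)-\frac i{2L}\big(\mathrm{div}\,\varphi(\tfrac xL)+\mathrm{div}\,\varphi(\tfrac yL)\big)\check S_\infty(x-y).
\]
By \eqref{eq:moment}, its squared $L^2$ norm on $\Omega_L\times\Omega_L$ is $O(L^{d-2})$. This proves \eqref{eq:pair}.
\end{proof}

\subsection{Concentration in low-energy states}

Put $\mathsf Z_c(\varphi)=L^{1-d}\mathsf J(\varphi)-\frac n4l(c)\cdot\int_\Omega\curl\varphi$ and $\mathsf P_c=\one(\mathsf G_c\le L^{11/20})$.

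\begin{proposition}\label{prop:conc}
Let $r_L\to0$. Uniformly for $\dist(c,\mathcal S)\le r_L$,
\begin{gather}
\|\mathsf Z_c(\varphi)\mathsf P_c\|+\|(\mathsf N/V-n)\mathsf P_c\|=o(1),\label{eq:conc1}\\
|\langle\Phi,\mathsf Z_c(\varphi)\Phi\rangle|\le o(1)\,\langle\Phi,(1+L^{-1/2}\mathsf G_c)\Phi\rangle\label{eq:conc2}
\end{gather}
for all $\Phi$ in the form domain of $\mathsf H_c$.
\end{proposition}
\begin{proof}
By compactness it suffices to consider sequences $c_L$ converging to a point of $\mathcal S$. Let $m$ be the vacuum expectation of $\mathsf J=\mathsf J(\varphi)$. On the span of the eigenvectors of $\mathsf G_c$,
\[
\mathsf J-m=\sum_{i,j}\langle\psi_i,\mathbf A\psi_j\rangle\beta_i^*\beta_j+\frac12\sum_{i,j}\big(\langle\psi_i,\mathbf A\mathcal C\psi_j\rangle\beta_i^*\beta_j^*+\text{h.c.}\big).
\]
Let $\mathsf W=\sum_i(1+\lambda_i)\beta_i^*\beta_i$. We have $\|\mathbf A\psi\|\le C\|(1+|H_L|)\psi\|$. So the first sum is bounded by $C\mathsf W$, both in norm on vectors and as a form.

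For the second sum we use the standard bounds
\[
\Big\|\sum k_{ij}\beta_i\beta_j\Phi\Big\|\le C\|k\|_{\HS}\|\mathsf W^{1/2}\Phi\|,\qquad
\Big\|\sum k_{ij}\beta_i^*\beta_j^*\Phi\Big\|\le C\|k\|_{\HS}\|(\mathsf W+1)^{1/2}\Phi\|,
\]
which hold already with the quasiparticle number in place of $\mathsf W$. Together with \eqref{eq:pair}, they give
\begin{align*}
\|(\mathsf J-m)\Phi\|&\le C\|\mathsf W\Phi\|+CL^{(d-1)/2}\|(\mathsf W+1)^{1/2}\Phi\|,\\
|\langle\Phi,(\mathsf J-m)\Phi\rangle|&\le C\langle\Phi,\mathsf W\Phi\rangle+CL^{(d-1)/2}\|\Phi\|\,\|\mathsf W^{1/2}\Phi\| .
\end{align*}

Each mode is occupied at most once, so $\mathsf W\le z_L+2L^{2/5}\mathsf G_c$. By \eqref{eq:count}, and since $\frac25+\frac{11}{20}<1\le d-1$,
\[
\|\mathsf W\mathsf P_c\|=o(L^{d-1}),\qquad\mathsf W\le o(L^{d-1})(1+L^{-1/2}\mathsf G_c).
\]
The value of $m$ is given by \eqref{eq:mean}. This proves the claims for $\mathsf Z_c$. For $\mathsf N$ the argument is the same, with $\mathbf A=\sigma_3$ and $\|(1-P_L)\sigma_3P_L\|_{\HS}\le2\|S_L\|_{\HS}\le CV^{1/2}$.
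\end{proof}

\subsection{Location of the order parameter}

Let $\mathsf E_*=\inf_c\mathsf E_c$. By \eqref{eq:Hc}, $\mathsf E\le\mathsf E_*$. Also $\mathsf E_*\le0$, as one sees by taking $c=0$.

\begin{lemma}\label{lem:order}
There is $r_L\to0$ such that, for large $L$, $\mathsf E_c-\mathsf E_*\ge L^{-1/4}V$ whenever $\dist(c,\mathcal S)>r_L$.
\end{lemma}
\begin{proof}
Since $\|\mathsf B_j\|\le CV$, we have $\mathsf E_c\ge V(|c|^2/g-C|c|-C)$. So we may assume that $c$ is bounded. By Lemma \ref{lem:energy}, the vacuum has a bounded number of particles in every unit cube, and $\|\alpha\|_{\HS}^2\le\Tr\gamma\le CV$. Replacing $U$ by $0$ and $\Delta$ by $\Delta_\infty=c\cdot p\,f(p)$ therefore gives
\begin{equation}\label{eq:Ec}
\mathsf E_c=\frac Vg|c|^2+\Tr\xi\gamma+\mathrm{Re}\Tr\Delta_\infty^*\alpha+O(L^{d-1/2}).
\end{equation}
Let $e_p=V^{-1/2}e^{ip\cdot x}\one_{\Omega_L}$, $\gamma_p=\langle e_p,\gamma e_p\rangle$ and $\alpha_p=\langle e_p,\alpha e_p\rangle$. From $0\le P_L\le1$ we get $|\alpha_p|^2\le\gamma_p(1-\gamma_p)$. The two traces in \eqref{eq:Ec} add up to
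\[
V\int\big(\xi\gamma_p+\mathrm{Re}\,\overline{\Delta_\infty(p)}\alpha_p\big)\frac{dp}{(2\pi)^d}\ge\frac V2\int(\xi-E)\frac{dp}{(2\pi)^d}.
\]
Hence $\mathsf E_c\ge V\mathcal E(c)-CL^{d-1/2}$.

For $c\in\mathcal S$, \eqref{eq:decay} allows us to replace $s_L$ by $s_\infty$ in \eqref{eq:Ec} with an error $O(L^{d-1})$. This gives $\mathsf E_*\le V\min\mathcal E+CL^{d-1/2}$. The claim now follows from Lemma \ref{lem:min} and the continuity of $\mathcal E$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:current}}\label{sec:proof}

Let $\Psi=\Psi_L$ be low-lying. The interaction has norm $O(V)$, and the negative eigenvalues of $\frac12p^2-C$ on $\Omega_L$ have sum $O(V)$. Hence
\begin{equation}\label{eq:apriori}
\dG(1+p^2)\le2\mathsf H+CV\le2(\mathsf H_c-\mathsf E_*)+CV .
\end{equation}
In particular, $\langle\Psi,\dG(1+p^2)\Psi\rangle\le CV$.

\subsection{Measurement of the order parameter}

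Identify $\C^d$ with $\R^{2d}$, and let $\mathsf X_1,\dots,\mathsf X_{2d}$ be the real and imaginary parts of the $\mathsf b_j$. For $\theta\in\R^{2d}$,
\[
\theta\cdot\mathsf X=-\frac g{2V}\mathsf Q(D_\theta).
\]
The operator $D_\theta$ maps into $H_0^1(\Omega_L)$, because $w(t)$ is Lipschitz and vanishes outside $\Omega_L$. Using $\|\one_{\Omega_L}a(p)\one_{\Omega_L}\|_1\le CV\|a\|_{L^1}$, we find
\[
\|D_\theta\|+\|\nabla D_\theta\|\le C|\theta|,\qquad\|D_\theta\|_1+\|\nabla D_\theta\|_1\le CV|\theta| .
\]
The formulas of Section \ref{sec:prelimquad} then give
\begin{equation}\label{eq:comm}
\begin{gathered}
\|\mathsf X_i\|\le C,\qquad\|[\mathsf X_i,\mathsf X_j]\|\le C/V,\qquad\|[\mathsf X_i,[\mathsf X_j,\mathsf X_k]]\|\le C/V^2,\\
\|[\mathsf J(\varphi),\mathsf X_i]\|+\|[\mathsf N,\mathsf X_i]\|\le C .
\end{gathered}
\end{equation}
Consequently, up to operators of norm $O(1)$ that do not depend on $c$,
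\begin{equation}\label{eq:squares}
\mathsf H=\dG(h)-\frac Vg\sum_i\mathsf X_i^2,\qquad\mathsf H_c=\mathsf H+\frac Vg\sum_i(\mathsf X_i-c_i)^2,
\end{equation}
where $c_i$ now denote the real coordinates of $c$.

Let $G>0$ be such that $G^2$ is the centred Gaussian density on $\R^{2d}$ with covariance $\sigma^2=VL^{-1/2}$ times the identity. Define
\[
(\mathcal W\Psi)(c)=(2\pi)^{-d}\int e^{i\theta\cdot c}\,G(\theta)\,e^{-i\theta\cdot\mathsf X}\Psi\,d\theta .
\]
By Plancherel's theorem, $\mathcal W$ is an isometry from $\mathcal F_L$ into $L^2(\R^{2d};\mathcal F_L)$. The same formula defines it on the Fock space over $L^2(\R^d)$.

\begin{proposition}\label{prop:measure}
The vector $\Phi=\mathcal W\Psi$ satisfies
\begin{gather}
\|(\mathsf X_i-c_i)\Phi\|^2\le CL^{1/2}/V,\label{eq:m1}\\
\int\langle\Phi(c),(\mathsf G_c+\mathsf E_c-\mathsf E_*)\Phi(c)\rangle\,dc\le CL^{1/2}.\label{eq:m2}
\end{gather}
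If $\mathsf O$ is $L^{1-d}\mathsf J(\varphi)$, $\mathsf N/V$, or a fixed polynomial in the $\mathsf X_i$, then
\begin{equation}\label{eq:m3}
\|\mathsf O\mathcal W-\mathcal W\mathsf O\|\le CL^{-1/4}.
\end{equation}
\end{proposition}
\begin{proof}
\step1 In the variable $\theta$, multiplication by $c_i$ becomes $i\partial_{\theta_i}$. By Duhamel's formula and \eqref{eq:comm},
\[
i\partial_{\theta_i}e^{-i\theta\cdot\mathsf X}=\big(\mathsf X_i+O(|\theta|/V)\big)e^{-i\theta\cdot\mathsf X}.
\]
Hence $\|(\mathsf X_i-c_i)\Phi\|\le C(\sigma^{-1}+\sigma/V)$, which is \eqref{eq:m1}. Similarly, $\|[\mathsf O,e^{-i\theta\cdot\mathsf X}]\|\le CL^{1-d}|\theta|$. Since $\sigma L^{1-d}\le CL^{-1/4}$, we obtain \eqref{eq:m3}.

\step2 By Plancherel's theorem, $\int\langle\Phi(c),\mathsf H\Phi(c)\rangle dc$ is the Gaussian average of the energy of $e^{-i\theta\cdot\mathsf X}\Psi$. We claim that this average exceeds the energy of $\Psi$ by at most $C+C\sigma^2/V$.

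For the interaction term in \eqref{eq:squares}, expand to second order in $\theta$. The linear term has average zero. By \eqref{eq:comm}, the remainder has norm at most $C|\theta|^2/V$.

For $\dG(h)$, let $\varrho$ be the generalized density matrix of $\Psi$ and $r=(\varrho^{1/2})^{(1)}$, so that $\gamma=rr^*$. Put $\|r\|_*^2=\|r\|_{\HS}^2+\|\nabla r\|_{\HS}^2$. By \eqref{eq:apriori}, $\|r\|_*\le CV^{1/2}$. In the transformed state, $r$ is replaced by
\[
\big(e^{igD_\theta/2V}\varrho^{1/2}\big)^{(1)}=r+r_1+r_2,\qquad r_1=\frac{ig}{2V}\big(D_\theta\varrho^{1/2}\big)^{(1)} .
\]
We have $\|D_\theta\|_*\le C|\theta|V^{1/2}$. Factoring out one $D_\theta$ on the left gives
\[
\|r_1+r_2\|_*\le C|\theta|V^{-1/2},\qquad\|r_2\|_*\le C|\theta|^2V^{-3/2}.
\]
The quantity $\Tr hrr^*$ is a quadratic form in $r$ that is bounded for $\|\cdot\|_*$. The cross term between $r$ and $r_1$ is odd in $\theta$, and all other new terms are $O(|\theta|^2/V)$. This proves the claim.

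\step3 By Step 2, \eqref{eq:squares}, \eqref{eq:m1} and \eqref{eq:low},
\[
\int\langle\Phi(c),\mathsf H_c\Phi(c)\rangle\,dc\le\mathsf E+CL^{1/2}\le\mathsf E_*+CL^{1/2}.
\]
This is \eqref{eq:m2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:current}}

\step1 Let $\mathcal A=\{c:\dist(c,\mathcal S)\le r_L\}$, with $r_L$ from Lemma \ref{lem:order}. By \eqref{eq:m2},
\begin{equation}\label{eq:bad}
\int_{\mathcal A^c}\|\Phi(c)\|^2dc\le CL^{3/4}/V .
\end{equation}
The vector $\Phi'(c)=\one_{\mathcal A}(c)\mathsf P_c\Phi(c)$ therefore satisfies
\[
\|\Phi-\Phi'\|^2\le CL^{3/4}/V+CL^{-1/20}\to0 .
\]
The set $\mathcal A$ is bounded and the $\mathsf X_i$ are uniformly bounded. So \eqref{eq:m1} gives $\|\one_{\mathcal A}(F(\mathsf X)-F(c))\Phi\|\to0$ for every noncommutative polynomial $F$, and the same holds with $\Phi'$ in place of $\Phi$. We apply this to $\mathsf l$ and $|\mathsf l|^2$. The corresponding values $F(c)$ are $l(c)$ and $|l(c)|^2$, and the latter is $1+o(1)$ on $\mathcal A$. Together with \eqref{eq:conc1}, this gives
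\[
\|\mathsf Z(\varphi)\Phi'\|+\|(\mathsf N/V-n)\Phi'\|+\|(|\mathsf l|^2-1)\Phi'\|\to0 .
\]
Put $\widetilde\Psi=\mathcal W^*\Phi'$. Then $\|\widetilde\Psi-\Psi\|\le\|\Phi'-\Phi\|\to0$. The adjoint of \eqref{eq:m3} transfers the three limits to $\widetilde\Psi$.

\step2 By \eqref{eq:m3},
\[
\langle\Psi,\mathsf Z(\varphi)\Psi\rangle=\int\langle\Phi(c),\mathsf Z(\varphi)\Phi(c)\rangle\,dc+o(1).
\]
On $\mathcal A$ we may replace $\mathsf Z$ by $\mathsf Z_c$, as in Step 1. The resulting integral tends to zero by \eqref{eq:conc2} and \eqref{eq:m2}. On $\mathcal A^c$ we use that $\mathsf l$ is bounded and that $\pm\mathsf J(\varphi)\le C\,\dG(1+p^2)$ on $\mathcal F_L$. By \eqref{eq:apriori}, \eqref{eq:m2} and \eqref{eq:bad}, this part is at most $CL^{1-d}L^{3/4}$, which tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $\varphi(y)=e_a\times y$, with $a=3$ only if $d=2$. Then $\mathsf J(\varphi)=\mathsf M_a/L$ and $\curl\varphi=2e_a$. Theorem \ref{thm:current} gives the formula for $\langle\Psi,\mathsf M\Psi\rangle$. With $\mathsf Y_a=2\mathsf M_a/(nV)$, it also gives
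\[
\|(\mathsf Y_a-\mathsf l_a)\widetilde\Psi\|\to0 .
\]
By \eqref{eq:comm}, $\|[\mathsf Y_a,\mathsf l_a]\|\le CL/V\to0$. Hence $\sum_a\mathsf Y_a\mathsf l_a\widetilde\Psi=|\mathsf l|^2\widetilde\Psi+o(1)=\widetilde\Psi+o(1)$.

Let $\mathsf R=2|\mathsf M|/(nV)$. For every $\Xi$ in the domain of $\mathsf R$,
\begin{align*}
\langle\mathsf R\Xi,\mathsf R\widetilde\Psi\rangle
&=\sum_a\langle\mathsf Y_a\Xi,\mathsf l_a\widetilde\Psi\rangle+o(1)\|\mathsf R\Xi\|\\
&=\langle\Xi,\widetilde\Psi\rangle+o(1)\big(\|\Xi\|+\|\mathsf R\Xi\|\big).
\end{align*}
The choice $\Xi=(\mathsf R+1)^{-1}(\mathsf R-1)\widetilde\Psi$ gives $\|(\mathsf R-1)\widetilde\Psi\|^2\le o(1)\|(\mathsf R-1)\widetilde\Psi\|$. Thus $\mathsf R\to1$ and $\mathsf N/(nV)\to1$ in probability in $\widetilde\Psi$. Since $\|\widetilde\Psi-\Psi\|\to0$, the same holds in $\Psi$. Finally, $\mathsf R$ and $\mathsf N$ commute, so $|\mathsf M|/\mathsf N\to1/2$ in probability. \qed

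\appendix
\section{Appendix: Physical interpretation}

This appendix is not used in the proofs. Formula \eqref{eq:zak} shows where the argument for a factor $\Delta/E_F$ fails. Take $d=2$, $m_2=\nu$ and $k_F=\sqrt\mu$. As $\delta\to0$, the function $v^2$ tends to the indicator of the Fermi sea, and
\[
I(k)\longrightarrow\frac1\pi\arccos\frac k{k_F},\qquad0<k<k_F .
\]
So the imbalance between the tangential momenta $k$ and $-k$ remains of order one across the whole Fermi sea. Pairing does act only near the Fermi surface, but every tangential momentum with $|k|<k_F$ reaches that surface at some normal momentum. A smaller gap spreads the current over a thicker layer without changing its total. This is why the container must be made large before the coupling is made weak.

\begin{thebibliography}{99}
\footnotesize
\bibitem{AM} P.~W. Anderson and P.~Morel, Phys. Rev. 123 (1961), 1911.
\bibitem{BLS} V.~Bach, E.~H. Lieb and J.~P. Solovej, Generalized Hartree--Fock theory and the Hubbard model, J. Stat. Phys. 76 (1994), 3.
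\bibitem{Bog} N.~N. Bogolyubov, Jr., \emph{A Method for Studying Model Hamiltonians}, Pergamon, 1972.
\bibitem{Cross} M.~C. Cross, J. Low Temp. Phys. 21 (1975), 525.
\bibitem{Davies} E.~B. Davies, \emph{Spectral Theory and Differential Operators}, Cambridge University Press, 1995.
\bibitem{HP} C.~Hainzl and R.~Panza, A simple derivation of the zero-temperature BCS functional from the reduced BCS Hamiltonian, arXiv:2609.04060.
\bibitem{HTK} W.~Huang, E.~Taylor and C.~Kallin, Vanishing edge currents in non-$p$-wave topological chiral superconductors, Phys. Rev. B 90 (2014), 224519.
\bibitem{Ishikawa} M.~Ishikawa, Prog. Theor. Phys. 57 (1977), 1836.
\bibitem{Kita} T.~Kita, J. Phys. Soc. Jpn. 67 (1998), 216.
\bibitem{Leggett} A.~J. Leggett, \emph{Quantum Liquids}, Oxford University Press, 2006.
\bibitem{MT} M.~G. McClure and S.~Takagi, Angular momentum of anisotropic superfluids, Phys. Rev. Lett. 43 (1979), 596.
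\bibitem{MM} N.~D. Mermin and P.~Muzikar, Phys. Rev. B 21 (1980), 980.
\bibitem{Mizushima} T.~Mizushima et al., Symmetry protected topological superfluids and superconductors: from the basics to $^3$He, arXiv:1508.00787.
\bibitem{NHY} W.~Nie, W.~Huang and H.~Yao, Edge current and orbital angular momentum of chiral superfluids revisited, arXiv:1911.11166.
\bibitem{Ojanen} T.~Ojanen, Ground state angular momentum, spectral asymmetry, and topology in chiral superfluids and superconductors, arXiv:1512.04678.
\bibitem{QZ} J.~Qiu and H.~Zhang, Bulk-edge correspondence in finite photonic structure, arXiv preprint, 2025.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I}, Academic Press, 1980.
\bibitem{Sauls} J.~A. Sauls, Surface states, edge currents, and the angular momentum of chiral $p$-wave superfluids, Phys. Rev. B 84 (2011), 214509.
\bibitem{SS} D.~Shale and W.~F. Stinespring, Spinor representations of infinite orthogonal groups, J. Math. Mech. 14 (1965), 315.
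\bibitem{SK} A.~Shitade and T.~Kimura, Bulk angular momentum and Hall viscosity in chiral superconductors, arXiv:1407.1877.
\bibitem{SR} M.~Stone and R.~Roy, Edge modes, edge currents, and gauge invariance in $p_x+ip_y$ superfluids and superconductors, Phys. Rev. B 69 (2004), 184511.
\bibitem{Tada} Y.~Tada, Non-thermodynamic nature of the orbital angular momentum in neutral fermionic superfluids, arXiv:1805.11226.
\bibitem{TNO} Y.~Tada, W.~Nie and M.~Oshikawa, Orbital angular momentum and spectral flow in two-dimensional chiral superfluids, Phys. Rev. Lett. 114 (2015), 195301.
\bibitem{VKS} D.~Vanderbilt and R.~D. King-Smith, Electric polarization as a bulk quantity and its relation to surface charge, Phys. Rev. B 48 (1993), 4442.
\bibitem{Volovik} G.~E. Volovik, Orbital momentum of chiral superfluids and spectral asymmetry of edge states, arXiv:1409.8638.
\end{thebibliography}

\end{document}
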